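\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\A}{\mathbb{A}^1}
\newcommand{\Pp}{\mathbb{P}^1}
\newcommand{\Pt}{\widetilde{\mathbb{P}}_R}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gmo}[1]{\mathbb{G}_{m,#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\et}{\text{\normalfont\'et}}
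\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Shv}{\mathrm{Shv}^{\mathrm{h}}_{\et}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\comp}[1]{\bigl(#1\bigr)^{\wedge}_p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Lie}{Lie}

\title{Unstable \'etale rigidity for nilpotent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every nilpotent $\A$-invariant \'etale hypersheaf of anima comes, after $p$-completion, from the small \'etale site. Here $p$ is invertible on the base, which may be any field, or any finite-dimensional qcqs scheme whose residue fields have bounded cohomological dimension. For $2$-connective sheaves the base may be any $\Z[1/p]$-scheme. Mattis proved this for $4$-connective sheaves over a perfect field of finite cohomological dimension, and expected that $4$ could be lowered to $2$. We also show that it cannot be lowered to $1$. As an application we obtain the sharp \'etale form of Morel's theorem on strongly and strictly $\A$-invariant sheaves.
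\end{abstract}

\tableofcontents

\section{Introduction}

Rigidity theorems say that, for torsion coefficients prime to the residue characteristics, $\A$-invariance forces an \'etale sheaf on smooth $S$-schemes to come from the small \'etale site of $S$. For sheaves with transfers and for motives, such theorems are due to Suslin--Voevodsky \cite{SV96}, Ayoub \cite{Ayo14} and Cisinski--D\'eglise \cite{CD16}. For sheaves of spectra they are due to Bachmann \cite{Bac21,BH21}.

To discuss sheaves of anima, write
\[
\iota_! \colon \Shv(S_{\et}) \rightleftarrows \Shv(\Sm_S) \colon \iota^*
\]
for the adjunction between hypersheaves on the small \'etale site and on the smooth site, and $L_p$ for unstable $p$-completion. If $P$ is a property of pointed objects of an $\infty$-topos $\mathcal X$, let $(\mathcal X_{*,P})^\wedge_p$ be the full subcategory of $p$-completions of objects with property $P$. The best result that we know of is the following theorem of Mattis.

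\begin{thm*}[{\cite[Corollary 8.8]{Mat25}}]
For a perfect field $k$ of finite \'etale cohomological dimension and a prime $p \neq \operatorname{char}(k)$, the functor
\[
L_p\iota_! \colon \comp{\Shv(k_{\et})_{*,\ge 4}} \to \comp{\Shv(\Sm_k)_{*,\A,\ge 4}}
\]
is an equivalence.
\end{thm*}

Mattis expects this to remain true down to $2$-connective sheaves \cite[Remark 1.1]{Mat25}. We prove it for all nilpotent sheaves, and over many more bases.

\begin{defn*}
A scheme is \emph{bounded} if it is qcqs of finite Krull dimension and the \'etale cohomological dimensions of its residue fields are bounded. It is \emph{admissible} if it has an \'etale cover by bounded schemes, or if it is the spectrum of a field.
\end{defn*}

For example, all schemes locally of finite type over $\Z$ are admissible.

\begin{introthm}[Corollary \ref{cor:equivalence}]\label{intro:main}
Let $S$ be an admissible scheme and $p$ a prime invertible on $S$. Then
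\[
L_p\iota_! \colon \comp{\Shv(S_{\et})_{*,\mathrm{nil}}} \to \comp{\Shv(\Sm_S)_{*,\A,\mathrm{nil}}}
\]
is an equivalence. The same holds with ``nilpotent'' replaced by ``$m$-connective'', for every $m \ge 2$.
\end{introthm}

The substance of this theorem is essential surjectivity. For $2$-connective sheaves, that part needs no finiteness hypothesis.

\begin{introthm}[Theorems \ref{thm:any-base} and \ref{thm:counit}]\label{intro:any-base}
Let $S$ be any $\Z[1/p]$-scheme, and let $X \in \Shv(\Sm_S)_*$ be $\A$-invariant. For every $n \ge 2$, the kernel and the cokernel of $p$ on the homotopy sheaf $\upi_n X$ come from $S_{\et}$. If $X$ is $2$-connective, then $L_p\iota_!\iota^*X \simeq L_pX$.
\end{introthm}

The bound $m \ge 2$ is optimal over every field.

\begin{introthm}[Theorem \ref{thm:counterexample}]\label{intro:sharp}
Over every field there is a pointed connected $\A$-invariant \'etale hypersheaf $X$ such that, for every prime $p$, the sheaf $L_pX$ is not in the essential image of $L_p\iota_!$.
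\end{introthm}

\begin{rmk}
We do not know whether admissibility can be dropped from Theorem \ref{intro:main}. We use it to treat the fundamental group, and to show that $L_p\iota_!$ lands in the stated target.
\end{rmk}

\subsection*{Strict \texorpdfstring{$\A$}{A1}-invariance}
An \'etale sheaf of abelian groups $A$ is \emph{$m$-strictly invariant} if $H^i_{\et}(-,A)$ is $\A$-invariant for $i \le m$, and \emph{strictly invariant} if this holds for all $i$. Over a perfect field of finite cohomological dimension, Mattis shows that $4$-strict invariance implies strict invariance. In analogy with a theorem of Morel, he asks whether $1$-strict invariance suffices \cite[Theorem 9.7, Question 1.4]{Mat25}. The answer depends on the characteristic.

\begin{introthm}[Theorem \ref{thm:strict}]\label{intro:strict}
Let $k$ be a perfect field of exponential characteristic $e$, and $A$ an \'etale sheaf of abelian groups on $\Sm_k$. If $A$ is $1$-strictly invariant, then $A[1/e]$ is strictly invariant. If $A$ is $2$-strictly invariant, then $A$ is strictly invariant.
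\end{introthm}

For $e>1$, the sheaf $\Gm$ is a classical example that is $1$-strictly but not $2$-strictly invariant.

\subsection*{\'Etale \texorpdfstring{$\A$}{A1}-nilpotence and the projective line}
Theorem \ref{intro:main} and its proof also settle the $p$-complete form of \cite[Question 1.2]{Mat25}, and the question left open in \cite[Remark 7.11]{Mat25}.

\begin{introcor}[Corollaries \ref{cor:nilpotence} and \ref{cor:line}]\label{intro:cor}
Over a bounded $\Z[1/p]$-scheme, every nilpotent $\A$-invariant sheaf is $p$-completely \'etale $\A$-nilpotent. Over an algebraically closed field of characteristic different from $p$, we have $L_pS^2 \simeq L_pL_{\et,\A}\Pp$.
\end{introcor}

\subsection*{The method}
The bound $4$ in \cite{Mat25} arises from the use of transfers, through the $\Pp$-Postnikov towers of \cite{ABH23} and the rigidity theorem of \cite{AD18}. Morel's earlier rigidity theorem \cite{Mor11} also assumes a form of transfers.

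Our treatment of torsion sheaves uses no transfers. We evaluate on the tower of maps $t \mapsto t^p$ of the projective line over a strictly henselian ring. On the one hand, an $\A$-invariant sheaf with $p$-torsion homotopy has the same homotopy groups on this tower as on the base. On the other hand, the tower has $p$-cohomological dimension at most one. Together these facts control the cohomology of each homotopy sheaf, and a Kummer class then yields rigidity.

This does not control $\upi_1$ modulo $p$. For that we construct traces along curves on the Malcev Lie algebra of $\upi_1$, and then follow Suslin's argument \cite{Sus83} in its relative form \cite{Gab92,SV96}. Related comparisons of rational motives with and without transfers are in \cite{Vez14,Zha25}; the second of these also uses symmetric powers and power maps. For the real \'etale topology, an unstable rigidity theorem is proved in \cite{ABEH25}.

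\subsection*{Linear outline}
Section \ref{sec:prelim} contains preliminaries, including a criterion for a sheaf to come from the small site. Section \ref{sec:fractions} computes the effect of power maps. Section \ref{sec:torsion} proves rigidity in the torsion case, and Section \ref{sec:sym} constructs the traces. These are combined in Section \ref{sec:proof} to prove Theorems \ref{intro:main} and \ref{intro:any-base}. Section \ref{sec:example} proves Theorem \ref{intro:sharp}, and Section \ref{sec:applications} proves Theorem \ref{intro:strict} and Corollary \ref{intro:cor}.

\subsection*{Notation}
Unless stated otherwise, $p$ is a prime invertible on $S$, and a \emph{sheaf} is an \'etale hypersheaf on the category $\Sm_S$ of qcqs smooth $S$-schemes. \emph{Invariant} means $\A$-invariant. We write $\upi_nX$ for homotopy sheaves, and $\pi_nX(V)$ for the homotopy groups of the anima $X(V)$. Thus $X$ is $m$-connective if $\upi_nX=*$ for $n<m$. Nilpotent sheaves are pointed and connected. A sheaf of groups is \emph{$p$-torsion} if every germ has $p$-power order. A \emph{$p$-equivalence} is a map that induces isomorphisms on the $\Fp$-homology of all stalks, and $L_p$ is the localization at these maps \cite[\S3]{Mat24}.

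\section{Preliminaries}\label{sec:prelim}

\subsection{Stalks and finiteness}
A \emph{test ring} is the strict henselization of a smooth $S$-scheme at a geometric point. If $R$ is a test ring, then so is the henselization $R\{t\}$ of $R[t]$ at the origin of the closed fiber. We evaluate presheaves on cofiltered limits of smooth schemes along affine \'etale maps by taking colimits. This is functorial in all $S$-morphisms. The stalks of a sheaf $X$ are the anima $X(R)$, for $R$ a test ring.

Let $S$ be bounded and $V \in \Sm_S$. We will use the following facts \cite[\S2.4 and Lemma 3.4]{Mat25}. Postnikov towers converge in $\Shv(\Sm_S)$. The qcqs \'etale $V$-schemes have uniformly bounded cohomological dimension, so descent spectral sequences converge and pass to the limits just described. Evaluation at $V$ commutes with filtered colimits.

The next lemma reduces the case of a field to the bounded case.

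\begin{lem}\label{lem:field}
Let $X$ be a sheaf over a field $k$ with separable closure $k^s$. The presheaf $T \mapsto X(T)$ on $\Sm_{k^s}$ is a hypersheaf. It has the same stalks as $X$, and is invariant if and only if $X$ is.
\end{lem}
\begin{proof}
The first claim holds for truncated $X$, because \'etale covers descend to a finite level and totalizations of $n$-truncated anima commute with filtered colimits. It therefore suffices to find, for each $T$, an integer $d$ such that $X(T) \to (\tau_{\le n}X)(T)$ is $(n-d)$-connective for all $n$.

For a finitely generated subfield $k_1 \subset k$, let $X_1$ be the sheaf $U \mapsto X(U \times_{k_1} k)$ on $\Sm_{k_1}$. For large $k_1$, choose compatible models $T_1$ of $T$ over $k_1^s \subset k^s$. Then $X(T)=\colim_{k_1}X_1(T_1)$. Some finite separable extension of $k_1$ is bounded, and the cohomological dimension of $T_1$ is bounded in terms of $\dim T$. Hence $X_1(T_1) \to (\tau_{\le n}X_1)(T_1)$ is $(n-d)$-connective, with $d$ independent of $k_1$. Finally,
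\[
\colim_{k_1}(\tau_{\le n}X_1)(T_1) \to (\tau_{\le n}X)(T)
\]
is a map of $n$-truncated sheaves in $T$ and an equivalence on stalks. This proves the first claim. The others follow, since invariance of a sheaf can be tested on the maps $X(R) \to X(\A_R)$.
\end{proof}

\subsection{Small sheaves}
A sheaf $F$ is \emph{small} if $\iota_!\iota^*F \to F$ is an equivalence. At a test ring $R$ lying over the geometric point $\bar s$ of $S$, the stalk of this map is $F(\Oo^{\mathrm{sh}}_{S,\bar s}) \to F(R)$.

\begin{lem}\label{lem:small}
For a sheaf of sets $F$, the following are equivalent.
\begin{enumerate}
\item $F$ is small.
\item $F(R) \to F(R\{t\})$ is bijective for all test rings $R$.
\item Let $R$ be a test ring, $C$ an affine \'etale $\A_R$-scheme, and $a \in F(C)$. If $x,y \in C(R)$ agree at the closed point, then $a(x)=a(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly (1) implies (2). In (3), both $x$ and $y$ factor through the henselization of $C$ along $x$, which is isomorphic to $\Spec R\{t\}$. So (2) implies (3).

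Assume (3). The map $F(\Oo^{\mathrm{sh}}_{S,\bar s}) \to F(R)$ is always injective, since smooth surjections have sections \'etale locally. Using \'etale coordinates, it remains to show that $F(R) \to F(R')$ is surjective when $R'$ is a strict henselization of $\A_R$ at a point of the closed fiber.

Any element of $F(R')$ has the form $a(x)$, with $C$ and $a$ as in (3) and $x \in C(R')$. Apply (3) over the henselization of $C_{R'}$ along $x$, to $x$ and the tautological point. This shows that $a$ equals the constant $a(x)$ on an open neighborhood $U \subset C_{R'}$ of $x$. Rational points are dense in the closed fiber of $C$, remain dense after a field extension, and lift to $R$. So there is $y \in C(R)$ such that $y_{R'}$ lies in $U$. Then $a(x)$ is the image of $a(y) \in F(R)$.
\end{proof}

In particular, subsheaves, quotients and extensions of small sheaves of groups are small.

\begin{defn}
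For a pointed sheaf $X$, let $NX(R)$ be the fiber of the split map $X(R\{t\}) \to X(R)$ given by $t=0$. A sheaf of groups $G$ is \emph{$p$-rigid} if $g \mapsto g^p$ is bijective on $NG(R)$ for all test rings $R$.
\end{defn}

The functor $N$ is exact on sheaves of groups, and $G$ is small if and only if $NG$ is trivial. So an abelian sheaf is $p$-rigid if and only if the kernel and cokernel of $p$ are small.

\begin{lem}\label{lem:counit}
Let $X$ be pointed and connected, with $\upi_1X$ nilpotent and all $\upi_nX$ $p$-rigid. Then $\iota_!\iota^*X \to X$ is a $p$-equivalence.
\end{lem}
\begin{proof}
The anima $NX(R)$ is connected, with homotopy groups $(N\upi_nX)(R)$. These are nilpotent and uniquely $p$-divisible. Hence the universal cover of $NX(R)$ and the classifying anima of its fundamental group are $\Fp$-acyclic, and so is $NX(R)$. Thus $X(R\{t\}) \to X(R)$ is an $\Fp$-homology isomorphism. By Lemma \ref{lem:small} the $\Fp$-homology sheaves of $X$ are small, which is the claim.
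\end{proof}

\subsection{Invariant sheaves}
If $A$ is a small torsion abelian sheaf whose torsion orders are invertible on $S$, then all $K(A,n)$ are invariant \cite[XV, Corollaire 2.2]{SGA4}. We use this freely, along with the stability of invariant sheaves under limits.

\begin{lem}\label{lem:invariant}\leavevmode
\begin{enumerate}
\item A subobject of an invariant sheaf is invariant.
\item Let $F \to E \to B$ be a fiber sequence with $B$ connected. If $F$ and $B$ are invariant, then so is $E$.
\item Let $X=\lim_i X_i$, where $X_{i+1}=\fib(X_i \to K_i)$ for pointed invariant sheaves $K_i$. If $X$ is invariant and $X \to X_0$ is an effective epimorphism, then $X_0$ is invariant.
\end{enumerate}
\end{lem}
\begin{proof}
Write $E^{\A}$ for the sheaf $V \mapsto E(\A_V)$. If $E$ is a subobject of an invariant sheaf, then evaluation at zero $E^{\A} \to E$ is a monomorphism with a section. This gives (1). In (2), the map $E \to E^{\A}$ lies over $B$, and becomes an equivalence after pullback along the effective epimorphism $* \to B$. In (3), invariance of $K_i$ shows that $X_{i+1}^{\A} \to X_{i+1}$ is a base change of $X_i^{\A} \to X_i$. Hence $X^{\A} \to X$ is the base change of $X_0^{\A} \to X_0$ along an effective epimorphism.
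\end{proof}

\subsection{Nilpotent sheaves}
Let $S$ be bounded, and let $X \to X'$ be a map of nilpotent sheaves with connected fiber $F$. Then $F$ is nilpotent, and the map has a \emph{principal tower}: we have $X=\lim X_i$ with $X_0=X'$ and $X_{i+1}=\fib(X_i \to K(A_i,n_i))$. Here $n_i \ge 2$ tends to infinity, and the $A_i$ are the graded pieces of chosen central series for the action of $\upi_1X$ on the $\upi_nF$. See \cite[\S4.2]{AFH22} and \cite[Appendix A]{Mat25}.

Over any base, a nilpotent sheaf $X$ has a localization $X \to X_\Lambda$ at each subring $\Lambda \subset \Q$. To construct it, localize the base point components of the anima $X(V)$ at the self-maps of $S^1$ with degree invertible in $\Lambda$, and sheafify. This operation commutes with filtered colimits and is the usual localization on nilpotent anima \cite{CP93}. So $X_\Lambda$ is nilpotent, and $\upi_n(X_\Lambda)=(\upi_nX)_\Lambda$.

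For a nilpotent group $G$, the set $G_\Lambda$ is the colimit of $G$ along the power maps with exponent invertible in $\Lambda$, cf.\ \cite[Chapter I]{HMR75}. It follows that
\begin{equation}\label{eq:telescope}
\Omega X_\Lambda \simeq \colim(\Omega X \to \Omega X \to \cdots)
\end{equation}
along the same power maps. Indeed, this can be checked on stalks. There the $m$-th power map acts on higher homotopy groups at $g$ by $1+g+\dots+g^{m-1}$, which is $m$ on the graded pieces of a central series.

\begin{lem}\label{lem:localization}
Let $S$ be bounded, $X$ nilpotent and $V \in \Sm_S$. Then $\pi_1X(V)$ is nilpotent, and $\pi_nX_\Lambda(V)=(\pi_nX(V))_\Lambda$ for $n \ge 1$. If $X$ is invariant, then so is $\Omega X_\Lambda$.
\end{lem}
\begin{proof}
In a principal tower for $X \to *$, each map $\pi_1X_{i+1}(V) \to \pi_1X_i(V)$ has central kernel. By finite cohomological dimension, $\pi_1X(V)=\pi_1X_i(V)$ for large $i$. This proves the first claim. The rest follows from \eqref{eq:telescope}, since the colimit is computed sectionwise.
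\end{proof}

We write $\Lie(G)$ for the Malcev Lie algebra of $G_\Q$, so that $\log \colon G_\Q \to \Lie(G)$ is a natural bijection. The functor $\Lie$ is exact on nilpotent groups.

\section{Partial fractions}\label{sec:fractions}

The aim of this section is to compute the effect of $t \mapsto t^{p^2}$ on sections over $\Gm$. The results are elementary forms, over a general base, of Morel's computations of the degrees of power maps and of the Hopf map, cf.\ \cite{Mor12}. In Sections \ref{sec:fractions}--\ref{sec:sym} we assume that $S$ is affine.

\begin{defn}
Let $\Pi$ be an invariant presheaf of abelian groups that sends finite disjoint unions to products. We say that $\Pi$ \emph{has partial fractions} if the following holds. Let $V \in \Sm_S$, let $Z \subset \A_V$ be a finitely presented closed subscheme, and let $H \to \A_V$ be a qcqs \'etale map that is an isomorphism over $Z$. If $H$ or $\A_V - Z$ has a section over $V$, then
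\[
\Pi(V) \to \Pi(\A_V - Z) \oplus \Pi(H) \to \Pi(H - Z) \to 0
\]
is exact.
\end{defn}

In this situation we obtain two properties.
\begin{itemize}
\item[(P1)] The \emph{polar part} map $\Pi(\A_V - Z)/\Pi(V) \to \Pi(H-Z)/\Pi(H)$ is bijective.
\item[(P2)] If $\A_V - Z$ has a section, then $\Pi(H) \to \Pi(H-Z)$ is injective.
\end{itemize}
The second is the usual effacement property, cf.\ \cite{CHK97}. By passage to the limit, we may take $V$ smooth over a test ring, and $H$ a henselization.

\begin{lem}\label{lem:examples}
Let $X$ be a pointed invariant sheaf. If the groups $\pi_1X(V)$ are all abelian, then $\pi_1X(-)$ has partial fractions. If they are all nilpotent, then $\Lie(\pi_1X(-))$ has partial fractions. In particular, $\pi_nX(-)$ always has partial fractions for $n \ge 2$.
\end{lem}
\begin{proof}
Put $G=\pi_1X(-)$ and $U=\A_V-Z$. By Nisnevich descent, $X(V) \simeq X(U) \times_{X(H-Z)} X(H)$. So $G(V)$ surjects onto $G(U) \times_{G(H-Z)} G(H)$. The section shows that $\pi_0X(V) \to \pi_0X(U) \times \pi_0X(H)$ is injective. Hence $G(H-Z)$ is the product of the images of $G(U)$ and $G(H)$. This settles the abelian case.

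In the nilpotent case, the first surjectivity passes to $G_\Q$, which is a filtered colimit along power maps. This gives exactness in the middle. It remains to show that if a nilpotent group $K$ is a product $K_1K_2$ of subgroups, then $\Lie(K)=\Lie(K_1)+\Lie(K_2)$. By induction on the class, this holds modulo the Lie algebra of the center. If $z=k_1k_2$ is central, then $k_1$ and $k_2$ commute, so $\log z=\log k_1+\log k_2$.
\end{proof}

Write $\Pi_{-1}(V)=\Pi(\Gmo{V})/\Pi(V)$ for the contraction, which is again invariant. For $\beta \in \Pi(\Gmo{V})$ and a unit $f$ on a $V$-scheme, write $\beta(f)$ for the pullback of $\beta$ along $f$.

\begin{prop}\label{prop:power}
Let $\Pi$ have partial fractions, let $V$ be smooth over a test ring $R$, and put $q=p^2$. Then $\beta(t^q)=q\beta(t)$ in $\Pi_{-1}(V)$ for all $\beta \in \Pi(\Gmo{V})$.
\end{prop}
\begin{proof}
For a quasicompact open neighborhood $U \subset \A_V$ of the zero section, (P1) gives a residue map
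\[
\partial \colon \Pi(U-0) \to \Pi(U-0)/\Pi(U) \cong \Pi_{-1}(V),
\]
which is natural in $V$. If $w$ is a unit on $U$ and $n \in \Z$, then
\begin{equation}\label{eq:leading}
\partial\beta(t^nw(t))=\beta(t^nw(0)).
\end{equation}
To see this, form $\partial\beta(t^nw(\lambda t))$ over $V \times \A$, and compare $\lambda=0$ with $\lambda=1$.

Now let $f=c\prod_i(t-a_i)^{n_i}$, where $c$ and the differences $a_i-a_j$ for $i \neq j$ are units on $V$. Let $c_i(t-a_i)^{n_i}$ be the leading term of $f$ at $a_i$. By \eqref{eq:leading}, the element $\beta(f)-\sum_i\beta(c_i(t-a_i)^{n_i})$ has no polar part at any $a_i$. It is therefore constant by (P1). Taking its residue at infinity and using \eqref{eq:leading} again, we get
\begin{equation}\label{eq:reciprocity}
\beta\bigl(c\,t^{\sum n_i}\bigr)=\sum\nolimits_i\beta(c_it^{n_i}) \quad\text{in } \Pi_{-1}(V).
\end{equation}
For $f=ct/(t+c^{-1})$ this reads $0=\beta(c^2t)+\beta(-t^{-1})$. Hence $\beta(c^2t)=\beta(t)$ in $\Pi_{-1}(V)$ for every unit $c$. For $f=t^q-1$, it reads $\beta(t^q)=\sum_{\zeta^q=1}\beta(q\zeta^{-1}t)$. Each $q\zeta^{-1}$ is a square in $R$: for odd $p$ the order of $\zeta$ is odd, and for $p=2$ every unit of $R$ is a square.
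\end{proof}

\begin{cor}\label{cor:multiplicative}
Suppose moreover that $\Pi$ takes values in $\Q$-vector spaces. Then $\beta(uv)=\beta(u)+\beta(v)-\beta(1)$ in $\Pi(\Gmo{R}^2)$ for all $\beta \in \Pi(\Gmo{R})$.
\end{cor}
\begin{proof}
We may assume $\beta(1)=0$. For sections vanishing at $1$, the identity of Proposition \ref{prop:power} holds before dividing by constants. Put $\gamma(u,v)=\beta(uv)-\beta(u)-\beta(v)$. Applying the proposition to $\beta$ gives $\gamma(u^q,v^q)=q\gamma(u,v)$. Applying it to each variable of $\gamma$ gives $\gamma(u^q,v^q)=q^2\gamma(u,v)$. So $\gamma=0$.
\end{proof}

\section{Rigidity for torsion sheaves}\label{sec:torsion}

We now treat nilpotent invariant sheaves with $p$-torsion homotopy. Let $R$ be a test ring, and let $\bar k$ be an algebraic closure of its residue field. Let $\phi$ be the endomorphism $t \mapsto t^p$ of $\Pp_R$. For a presheaf $F$, put
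\[
F(\Pt)=\colim\bigl(F(\Pp_R) \xrightarrow{\phi^*} F(\Pp_R) \xrightarrow{\phi^*} \cdots\bigr).
\]
This applies in particular to the \'etale cohomology presheaves $H^i(-,A)$. If $f \colon C \to \Pp_R$ is \'etale with $C$ affine, and $q$ is a power of $p$, then proper base change gives
\begin{equation}\label{eq:proper}
H^2(\Pp_R,f_!\mu_q) \cong H^2_c(C_{\bar k},\mu_q) \cong (\Z/q)^{\pi_0(C_{\bar k})}.
\end{equation}
Under this isomorphism, the cycle class of a closed point is the basis vector of its component.

\begin{lem}\label{lem:dimension}
If $A$ is a $p$-torsion abelian sheaf, then $H^i(\Pt,A)=0$ for $i \ge 2$.
\end{lem}
\begin{proof}
By proper base change, $\Pp_R$ has $p$-cohomological dimension at most $2$. So only $i=2$ matters, and $H^2(\Pp_R,-)$ is right exact on $p$-torsion sheaves. The restriction of $A$ to the small \'etale site of $\Pp_R$ is a quotient of a sum of sheaves $f_!\mu_q$ as above. It thus suffices to show that pullback along $\phi^r$ kills the group \eqref{eq:proper} for large $r$.

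Let $K$ be the function field of a component of $C_{\bar k}$. Every component above it in the pullback along $\phi^r$ has degree $[K(t^{1/p^r}):K]$, and pullback on $H^2_c$ multiplies by this degree. Since $K$ is finite over $\bar k(t)$, these degrees are powers of $p$ that tend to infinity.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $A$ be a $p$-torsion abelian sheaf. Suppose that $A(R) \cong A(\Pt)$ and $H^1(\Pt,A)=0$ for all test rings $R$. Then $A$ is small.
\end{prop}
\begin{proof}
We check condition (3) of Lemma \ref{lem:small}. Let $f \colon C \to \Pp_R$ be \'etale with $C$ affine, and let $a \in A(C)$ be killed by the power $q$ of $p$. By comparison with a third section, it suffices to show $a(x)=a(y)$ when $x,y \in C(R)$ specialize to points in the same component of $C_{\bar k}$ with different images in $\Pp_{\bar k}$. After a change of coordinates, $f(x)=0$ and $f(y)=\infty$.

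\textbf{Step 1: a torsor on $\Gm$.} For $z \in \{0,\infty\}$, let $H_z$ be the henselization of $\Pp_R$ along $z$, and put $H_z^\circ=H_z-z$. The sections $x$ and $y$ determine lifts $H_z \to C$. These give sections $a_z \in A(H_z)$ and maps $\sigma_z \colon \mu_q \to f_!\mu_q$ over $H_z$. Since $H_z$ is strictly henselian, there is an exact Mayer--Vietoris sequence
\[
H^1(\Gmo{R},f_!\mu_q) \to \bigoplus\nolimits_z H^1(H_z^\circ,f_!\mu_q) \to H^2(\Pp_R,f_!\mu_q).
\]
Let $\kappa$ be the $\mu_q$-torsor of $q$-th roots of $t$. The function $t$ has a simple zero at $x$ and a simple pole at $y$. So the image of $(\sigma_{0*}\kappa,\sigma_{\infty*}\kappa)$ in \eqref{eq:proper} is, up to sign, the difference of the cycle classes of $x$ and $y$. This is zero.

Choose a generator $\zeta$ of $\mu_q(R)$, and push forward along the map $f_!\mu_q \to A$ adjoint to $\zeta \mapsto a$. We obtain an $A$-torsor $P$ on $\Gmo{R}$ whose restriction to $H_z^\circ$ is induced from $\kappa$ by $\zeta \mapsto a_z$. Fix such identifications.

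\textbf{Step 2: passage to the tower.} Let $m \ge q$ be a power of $p$, and let $\psi(s)=s^m$. Let $\gamma(s)=\zeta_ms$, where $\zeta_m^{m/q}=\zeta$. As $\psi\gamma=\psi$, the automorphism $\gamma$ acts on the sections of the $A$-torsor $\psi^*P$. The root $s^{m/q}$ of $t=s^m$ gives a section $e_z$ of $\psi^*P$ over $H_z^\circ$, and
\[
\gamma^*e_z=e_z+\psi^*a_z \qquad (z=0,\infty).
\]
By Nisnevich gluing, the $e_z$ extend $\psi^*P$ to an $A$-torsor $P_m$ on $\Pp_R$. We have $P_{pm} \cong \phi^*P_m$, so by hypothesis $P_m$ is trivial for large $m$.

For such $m$ there are a section $e$ of $\psi^*P$ over $\Gmo{R}$ and elements $b_z \in A(H_z)$ with $e=e_z+b_z$ on $H_z^\circ$. The element $c=\gamma^*e-e$ of $A(\Gmo{R})$ agrees on $H_z^\circ$ with
\[
\psi^*a_z+\gamma^*b_z-b_z \in A(H_z).
\]
Hence $c$ extends to $\Pp_R$. Since $\gamma$ fixes $0$ and $\infty$, the extension satisfies $c(0)=a(x)$ and $c(\infty)=a(y)$. By hypothesis, $c$ becomes constant after pullback along a power of $\phi$. As $\phi$ also fixes $0$ and $\infty$, we conclude that $a(x)=a(y)$.
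\end{proof}

\begin{cor}\label{cor:groups}
Let $G$ be a nilpotent $p$-torsion sheaf of groups such that $BG$ is invariant. Then $G$ is small.
\end{cor}
\begin{proof}
Suppose first that $G$ is abelian. The standard cover of $\Pp$ gives $G(\Pp_R)=G(R)$ and $H^1(\Pp_R,G)=G_{-1}(R)$, compatibly with $\phi$. By Lemma \ref{lem:examples} and Proposition \ref{prop:power}, the map $\phi^2$ acts by $p^2$ on the $p$-torsion group $G_{-1}(R)$. So Proposition \ref{prop:criterion} applies.

In general, let $A$ be the center of $G$. Conjugation embeds $G/A$ into the sheaf of maps $G \to G$, which is invariant because $G$ is. By Lemma \ref{lem:invariant}(1) and (2), the fiber sequence $G/A \to BA \to BG$ shows that $BA$ is invariant. Thus $A$ is small, and $K(A,2)$ is invariant. By Lemma \ref{lem:invariant}(3), the fiber sequence $BG \to B(G/A) \to K(A,2)$ shows that $B(G/A)$ is invariant. We conclude by induction on the nilpotence class.
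\end{proof}

\begin{thm}\label{thm:torsion}
Let $S$ be bounded, and let $Y$ be a nilpotent invariant sheaf whose homotopy sheaves are $p$-torsion. Then all $\upi_nY$ are small.
\end{thm}
\begin{proof}
Let $n \ge 1$ and put $\Pi=\pi_{n+1}Y(-)$. By the descent spectral sequence, $\Pi$ takes values in $p$-torsion groups. The standard cover of $\Pp$ gives an exact sequence
\[
0 \to \Pi_{-1}(R) \to \pi_nY(\Pp_R) \to \pi_nY(R) \to 1,
\]
compatible with $\phi$. By Lemma \ref{lem:examples} and Proposition \ref{prop:power}, the map $\phi^2$ acts on the left term by $p^2$. Hence $\pi_nY(R) \cong \pi_nY(\Pt)$.

Now take the colimit along $\phi$ of the descent spectral sequences for $Y(\Pp_R)$. By Lemma \ref{lem:dimension} only two columns remain, so there are exact sequences
\[
0 \to H^1(\Pt,\upi_{n+1}Y) \to \pi_nY(\Pt) \to H^0(\Pt,\upi_nY) \to 1 \qquad (n \ge 1).
\]
The composite $\pi_nY(R) \to H^0(\Pt,\upi_nY)$ is injective, because evaluation at $0$ is a retraction. It is therefore bijective, and the left term vanishes. By Proposition \ref{prop:criterion}, the sheaves $\upi_nY$ are small for $n \ge 2$.

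The layers of a principal tower for $Y \to B\upi_1Y$ are then invariant. So $B\upi_1Y$ is invariant by Lemma \ref{lem:invariant}(3), and $\upi_1Y$ is small by Corollary \ref{cor:groups}.
\end{proof}

\section{Symmetric powers of curves}\label{sec:sym}

This section constructs the traces needed for the fundamental group. A \emph{curve} over an affine scheme $V$ is a smooth affine $V$-scheme $C$ of pure relative dimension one. Its symmetric power $C^{(n)}$ is smooth over $V$, and classifies relative effective divisors that are finite of degree $n$ \cite[XVII, \S6.3]{SGA4}. The universal divisor is $C^{(n-1)} \times_V C$. The finite map $C^n \to C^{(n)}$ is a $\Sigma_n$-torsor away from the discriminant locus $\Delta$.

For a strict localization $Q'$ of $C^{(n)}$, we write $W' \to D' \to Q'$ for the pullback of $C^n \to C^{(n-1)} \times_V C \to C^{(n)}$.

\begin{lem}\label{lem:local}
Let $V \in \Sm_S$ be affine and $n \ge 2$, and let $Q'$ be a strict localization at a point of $\Delta$. There are a test ring $R$ and a finite flat map
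\[
g \colon \Gmo{R} \to \A_R, \qquad g(u)=-(u^n+c_{n-1}u^{n-1}+\dots+c_2u^2+c_0)/u,
\]
with $c_0 \in R^\times$, such that the following holds. The branch locus $Z$ of $g$ is quasi-finite over $R$. The scheme $Q'$ is the henselization of $\A_R$ along an open and closed local subscheme $Z_0 \subset Z$ that is finite over $R$. Finally, $D' \to Q'$ is the base change of $g$.
\end{lem}
\begin{proof}
The given point is a divisor $\delta$ on a geometric fiber of $C$. \'Etale locally on $V$, there is a function on $C$ that is invertible and \'etale at the points of $\delta$ and separates them. For instance, take a general affine-linear function for an embedding of $C$ in affine space. Over henselian local rings, this function identifies the divisors lifting $\delta$ with the divisors on $\Gm$ lifting its image. So we may assume $C=\Gmo{V}$.

Then $C^{(n)}$ is the scheme of polynomials $u^n+\dots+c_1u+c_0$ with $c_0$ invertible. Regard it as the affine line with coordinate $c_1$ over the scheme of the remaining coefficients. Let $R$ be the strict henselization of the latter at the image of $\delta$. Solving for $c_1$ identifies the universal divisor with $g$. The polynomial $u^2g'(u)$ has constant term $c_0$, so it is nonzero on every fiber. Hence $Z$ is quasi-finite over $R$. Since $R$ is henselian, the localization $Z_0$ of $Z$ at the given point has the required properties.
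\end{proof}

Note that $\A_R-Z$ has a section, since the residue field of $R$ is infinite.

\begin{lem}\label{lem:injective}
If $B$ is an invariant abelian sheaf, then $B(C^{(n)}) \to B(C^n)$ is injective.
\end{lem}
\begin{proof}
A section in the kernel vanishes away from $\Delta$. By Lemma \ref{lem:local}, its germ at a point of $\Delta$ glues with the zero section on $\A_R-Z_0$ to an element of $B(\A_R)=B(R)$. This element vanishes, because $\A_R-Z_0$ has a section.
\end{proof}

\begin{defn}
An abelian sheaf $E$ has \emph{symmetric descent} if $E(C^{(n)}) \to E(C^n)^{\Sigma_n}$ is bijective for all $n$ and all curves $C$ over affine $V \in \Sm_S$.
\end{defn}

\begin{prop}\label{prop:descent}
Let $\Pi$ be a presheaf of $\Q$-vector spaces with partial fractions. Suppose that $\Pi(U)=\Pi(U')^\Sigma$ for every torsor $U' \to U$ under a finite group $\Sigma$. Then the \'etale sheafification of $\Pi$ has symmetric descent.
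\end{prop}
\begin{proof}
The schemes $Q'$, $D'$ and $W'$ are finite disjoint unions of spectra of test rings. It therefore suffices to show $\Pi(Q')=\Pi(W')^{\Sigma_n}$ for all $Q'$. We argue by induction on $n$. The claim is clear away from $\Delta$, so we use the notation of Lemma \ref{lem:local}. Injectivity follows from (P2) and Galois descent over $Q'-Z_0$.

Let $w \in \Pi(W')^{\Sigma_n}$. By induction, applied over the base $C$, it comes from some $w_1 \in \Pi(D')$. By Galois descent there is $b \in \Pi(Q'-Z_0)$ with $g^*b=w_1$ away from $g^{-1}Z_0$. Note that $g^{-1}Z_0$ is finite over $R$, hence closed in $\A_R$, and that $D'$ is the henselization along it. It is enough to extend $b$ to $Q'$, for the extension then pulls back to $w_1$ by (P2).

Choose $b_0 \in \Pi(\A_R-Z_0)$ with the same polar part as $b$. Then $g^*b_0$ has no polar part along $g^{-1}Z_0$. Subtract an element of $\Pi(\Gmo{R})$ with the same polar part at $0$, and apply (P1) to $\{0\} \sqcup g^{-1}Z_0$. This shows that $g^*b_0$ is the restriction of some $\beta \in \Pi(\Gmo{R})$.

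Consider the $\Sigma_n$-torsor over $\A_R-Z$ that orders the points $u_1,\dots,u_n$ of the fiber of $g$. On this torsor we have $b_0=\beta(u_i)$ for each $i$, and $\prod_i u_i=(-1)^nc_0$. Corollary \ref{cor:multiplicative} gives
\[
nb_0=\sum\nolimits_i\beta(u_i)=\beta((-1)^nc_0)+(n-1)\beta(1),
\]
which is constant. By Galois descent, $b_0$ is constant on $\A_R-Z$. So its polar part along $Z_0$ vanishes, and $b$ extends.
\end{proof}

The last two statements of this section are Suslin's rigidity argument, cf.\ \cite{Sus83,Gab92,SV96}. We give the details because our base is arbitrary and we only have traces along curves. The contraction in the next proof follows \cite[\S6.7]{BLR90}.

\begin{lem}\label{lem:moving}
Let $R$ be strictly henselian, $q \ge 1$ invertible in $R$, and $C$ an affine \'etale $\A_R$-scheme. Let $x,y \in C(R)$ agree at the closed point. Then there are $m \ge 1$, a divisor $D \in C^{(m)}(R)$, and a map $\A_R \to C^{(1+qm)}$ sending $0$ to $(1+qm)x$ and $1$ to $y+qD$.
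\end{lem}
\begin{proof}
By approximation we may assume that $R$ is noetherian. Let $k$ be its residue field. We may replace $C$ by any open neighborhood of $x$, so we assume that $C_k$ is irreducible. By Zariski's main theorem, $C$ is open in a finite $\Pp_R$-scheme $\bar C$, on which $x$ is a Cartier divisor.

We first arrange that $\Oo(x)$ is ample and $\bar C-C$ is finite over $R$. The maps $H^1(\bar C,\Oo((r-1)x)) \to H^1(\bar C,\Oo(rx))$ are surjections of finite $R$-modules, hence bijective for large $r$. For such $r$, the bundle $\Oo(rx)$ has a section that is invertible along $x$. This defines $h \colon \bar C \to \Pp_R$ with $h^*(\infty)=rx$. The map $h$ is quasi-finite along $C_k$. It contracts all components of $\bar C_k$ other than the closure of $C_k$, since they miss $x$.

Replace $C$ by its intersection with the quasi-finite locus of $h$, and $\bar C$ by the Stein factorization of $h$. Then $C$ is still open in $\bar C$, and $\Oo(x)$ is ample. The reduced complement $T=\bar C-C$ is proper with finite closed fiber, hence finite over $R$.

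Let $\operatorname{Pic}(\bar C,T)$ be the group of line bundles trivialized along $T$, and let $j \colon C \to \bar C$ be the inclusion. The Kummer sequence and proper base change give an injection
\[
\operatorname{Pic}(\bar C,T)/q \hookrightarrow H^2(\bar C,j_!\mu_q) \cong H^2(\bar C_k,j_!\mu_q).
\]
The class of $\Oo(x-y)$ is trivial on the closed fiber. So $\Oo(x-y)=L^{\otimes q}$ for some $L \in \operatorname{Pic}(\bar C,T)$.

After any base change, a section of a line bundle on $\bar C$ that is invertible along $T$ has a proper zero scheme inside the quasi-affine scheme $C$. This zero scheme is thus a finite relative divisor. For large $m$, the trivialization of $L(mx)$ along $T$ extends to a section; let $D$ be its divisor. Then $(1+qm)x$ and $y+qD$ are the divisors of sections $s_0$ and $s_1$ of one line bundle, which agree and are invertible along $T$. The divisor of $(1-\lambda)s_0+\lambda s_1$ is the required family.
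\end{proof}

\begin{prop}\label{prop:suslin}
Let $B$ be an invariant $p$-torsion abelian sheaf. If $B$ is a quotient of a sheaf $E$ with symmetric descent, then $B$ is small.
\end{prop}
\begin{proof}
Let $R$, $C$, $x$, $y$ and $a \in B(C)$ be as in Lemma \ref{lem:small}(3). After passing to an \'etale neighborhood of the common closed point of $x$ and $y$, we may assume that $a$ lifts to $\tilde a \in E(C)$. Choose a power $q$ of $p$ with $qa=0$.

The section $\sum_i\mathrm{pr}_i^*\tilde a$ on $C^n$ descends to $C^{(n)}$. Let $a_n \in B(C^{(n)})$ be its image. We have $qa_n=0$ and $a_{n+n'}(D+D')=a_n(D)+a_{n'}(D')$. Indeed, by Lemma \ref{lem:injective}, applied to each symmetric power in turn, these identities can be checked on $C^n$ and $C^{n+n'}$. Since $B$ is invariant, Lemma \ref{lem:moving} gives
\[
a(x)=(1+qm)\,a(x)=a(y)+q\,a_m(D)=a(y). \qedhere
\]
\end{proof}

\section{Proof of the rigidity theorem}\label{sec:proof}

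We first treat bounded bases, and then deduce the remaining cases by approximation.

\begin{thm}\label{thm:bounded}
Let $S$ be bounded, and let $X$ be a nilpotent invariant sheaf. Then $\upi_nX$ is $p$-rigid for all $n \ge 1$.
\end{thm}
\begin{proof}
We may assume that $S$ is affine. Put $G=\upi_1X$ and $F=\fib(X \to X[1/p])$.

\textbf{Step 1: the sheaves $\upi_nF$ are small for $n \ge 1$.} By Lemma \ref{lem:localization}, the sheaf $\Omega X[1/p]$ is invariant. So $F$ is invariant, by Lemma \ref{lem:invariant}(2) applied to $\Omega X[1/p] \to F \to X$. Hence its base point component $Y$ is invariant. Let $X' \to X[1/p]$ be the covering associated with the image of $G$. Then $X'$ is nilpotent and $Y=\fib(X \to X')$, so $Y$ is nilpotent. Its homotopy sheaves are $p$-torsion by the long exact sequence. Theorem \ref{thm:torsion} applies.

\textbf{Step 2: the sheaf $M=\upi_0F$ is invariant.} By Step 1, the layers of a principal tower for $X \to X'$ are invariant. Thus $X'$ is invariant by Lemma \ref{lem:invariant}(3). Now apply Lemma \ref{lem:invariant}(2) to the fiber sequence $\Omega X[1/p] \to M \to X'$.

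\textbf{Step 3: the sheaf $M$ is small.} On stalks we have the fracture square $X \simeq X[1/p] \times_{X_\Q} X_{(p)}$ for nilpotent anima, cf.\ \cite[\S V.6]{BK72}. It identifies $M$ with the sheaf of cosets $G_\Q/\Gamma$, where $\Gamma$ is the image of $G_{(p)}$.

The presheaf $\Pi=\Lie(\pi_1X(-))$ has partial fractions by Lemmas \ref{lem:localization} and \ref{lem:examples}. As a presheaf of sets, it is $\pi_0(\Omega X_\Q(-))$. All components of $\Omega X_\Q(U)$ have homotopy groups that are $\Q$-vector spaces. For such anima, $\pi_0$ takes homotopy fixed points under a finite group to fixed points. So $\Pi$ satisfies Galois descent. By Proposition \ref{prop:descent}, its sheafification $\mathfrak g=\Lie(G)$ has symmetric descent.

Let $\mathfrak z_i \subset \mathfrak g$ be the subsheaf of those $b$ for which all brackets $[\dots[b,c_1],\dots,c_i]$ vanish, after any pullback in $\Sm_S$. This is a central series that starts at $0$ and reaches $\mathfrak g$. Each $\mathfrak z_i$ has symmetric descent. Indeed, suppose that $b \in \mathfrak g(C^{(n)})$ pulls back to a section of $\mathfrak z_i$ on $C^n$. Let $c_1,\dots,c_i \in \mathfrak g(U)$ with $U \in \Sm_S$ affine. The bracket on $C^{(n)} \times_S U$ vanishes on $C^n \times_S U$, hence vanishes. Pulling back along the graph of any map $U \to C^{(n)}$ shows that $b$ lies in $\mathfrak z_i$.

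Put $\Gamma_i=\exp(\mathfrak z_i)\Gamma$ and $M_i=G_\Q/\Gamma_i$. Then $M_0=M$, and $M_i=*$ for large $i$. The subgroup $\Gamma_i$ is normal in $\Gamma_{i+1}$, and $B_i=\Gamma_{i+1}/\Gamma_i$ is a quotient of the abelian sheaf $\mathfrak z_{i+1}/\mathfrak z_i$. It is $p$-torsion, since every germ of $G_\Q$ has a $p^r$-th power in $\Gamma$ for some $r$. Moreover, $M_i \to M_{i+1}$ is a $B_i$-torsor.

Suppose that $M_i$ is invariant. Then its subsheaf $B_i$ is invariant, hence small by Proposition \ref{prop:suslin}. So $K(B_i,1)$ is invariant, and Lemma \ref{lem:invariant}(3) shows that $M_{i+1}$ is invariant. Starting from Step 2, we find that all $B_i$ are small. By descending induction and Lemma \ref{lem:small}(2), all $M_i$ are small.

\textbf{Step 4: conclusion.} By Steps 1 and 3, the anima $NF(R)$ is contractible for every test ring $R$. Hence $NX(R) \to N(X[1/p])(R)$ is an equivalence of connected anima. The homotopy groups of the target are uniquely $p$-divisible.
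\end{proof}

The next statement has no connectivity hypothesis. This allows us to apply it to direct images, and so to remove the finiteness assumption.

\begin{thm}\label{thm:any-base}
Let $S$ be any $\Z[1/p]$-scheme, and let $X$ be a pointed invariant sheaf. Then $\upi_nX$ is $p$-rigid for all $n \ge 2$.
\end{thm}
\begin{proof}
The base point component of $\Omega X$ is an invariant connected group, hence nilpotent. So for bounded $S$ the claim follows from Theorem \ref{thm:bounded}.

In general, let $R$ be a strict henselization of $\Spec A \in \Sm_S$. We may assume that $A$ contains a root of the $p^2$-th cyclotomic polynomial. Let $A_0 \subset A$ range over the finitely generated $\Z[1/p]$-subalgebras containing this root. Each $\Spec A_0$ is bounded, because its residue fields are finitely generated, of bounded transcendence degree, and not formally real.

The formula $X_0(U)=X(U \times_{A_0} A)$ defines a pointed invariant sheaf on $\Sm_{A_0}$. Let $R_0$ be the strict henselization of $A_0$ under $R$. Since \'etale neighborhoods are finitely presented,
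\[
X(R)=\colim_{A_0}X_0(R_0) \quad\text{and}\quad X(R\{t\})=\colim_{A_0}X_0(R_0\{t\}).
\]
Thus $(N\upi_nX)(R)$ is a filtered colimit of uniquely $p$-divisible groups.
\end{proof}

\begin{thm}\label{thm:counit}
Let $X$ be a pointed invariant sheaf over a $\Z[1/p]$-scheme $S$. Suppose that $X$ is $2$-connective, or that $X$ is nilpotent and $S$ is admissible. Then all $\upi_nX$ are $p$-rigid, and $\iota_!\iota^*X \to X$ is a $p$-equivalence.
\end{thm}
\begin{proof}
In the first case, $p$-rigidity is Theorem \ref{thm:any-base}. In the second case it follows from Theorem \ref{thm:bounded}, since it is a condition on stalks; for a field, use Lemma \ref{lem:field}. Now apply Lemma \ref{lem:counit}.
\end{proof}

It remains to check that $L_p\iota_!$ lands in the target of Theorem \ref{intro:main}.

\begin{lem}\label{lem:model}
Let $S$ be admissible, and let $Y \in \Shv(S_{\et})_*$ be nilpotent. Then $(\iota_!Y)_{(p)}$ is invariant.
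\end{lem}
\begin{proof}
By \'etale localization and Lemma \ref{lem:field}, we may assume that $S$ is bounded. Using a principal tower, it suffices to show that $K(A,n)$ is invariant for every small sheaf $A$ of $\Z_{(p)}$-modules. This is known for torsion sheaves, so let $A$ be rational. For affine $V \in \Sm_S$ and $\pi \colon \A_V \to V$, we must show that $A \to R\pi_*\pi^*A$ is an equivalence on $V_{\et}$.

The functor $R\pi_*\pi^*$ has finite amplitude and commutes with sums. So we may take $A=j_!\Q$ with $j$ affine and \'etale. By Zariski's main theorem and finite base change, we reduce to showing $H^*(T,\Q)=H^*(\A_T,\Q)$ for affine schemes $T$. By approximation, we may take $T$ reduced and of finite type over $\Z$. If $T$ is normal, both sides are $\Q^{\pi_0(T)}$, placed in degree zero. The general case follows by induction on the dimension, using the Mayer--Vietoris sequence of the normalization.
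\end{proof}

\begin{cor}\label{cor:equivalence}
Let $S$ be an admissible $\Z[1/p]$-scheme, and let $P$ be either ``nilpotent'' or ``$m$-connective'' with $m \ge 2$. Then $L_p\iota_!$ is an equivalence
\[
\comp{\Shv(S_{\et})_{*,P}} \simeq \comp{\Shv(\Sm_S)_{*,\A,P}}.
\]
\end{cor}
\begin{proof}
Both $\iota_!$ and $\iota^*$ preserve $p$-equivalences and the property $P$. By adjunction, $\iota^*$ also preserves $p$-complete objects, and so commutes with $L_p$. Since $\iota^*\iota_! \simeq \mathrm{id}$, the functor $L_p\iota_!$ is fully faithful on $p$-complete objects, as in \cite[Lemma 6.3]{Mat25}.

If $Y$ has $P$, then $L_p\iota_!L_pY \simeq L_p((\iota_!Y)_{(p)})$ lies in the target by Lemma \ref{lem:model}. If $X$ is invariant and has $P$, then $L_pX \simeq L_p\iota_!L_p\iota^*X$ by Theorem \ref{thm:counit}.
\end{proof}

\section{A connected counterexample}\label{sec:example}

Here we show that some hypothesis on the fundamental group is necessary. Let $k$ be a field and $E$ an elliptic curve over $k$. For connected $V \in \Sm_k$, let $G(V)$ be the free group on the set $E(V)$, and extend $G$ to disjoint unions by products. For free groups on birational sheaves in the Nisnevich topology, see \cite[\S3.2]{Mai26}.

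\begin{thm}\label{thm:counterexample}
The presheaf $G$ is an \'etale sheaf, and its \'etale classifying sheaf $BG$ is invariant. For no prime $p$ is $L_pBG$ in the essential image of $L_p\iota_!$.
\end{thm}
\begin{proof}
Let $V$ be smooth and connected, with generic point $\eta \colon \Spec K \to V$. By Weil's extension theorem, $E(V)=E(K)$. Let $\Phi$ be the free group on $E(K^s)$, with its Galois action. A reduced word is fixed by a subgroup of the Galois group if and only if all its letters are. Hence $G|_{V_{\et}}=\eta_*\Phi$. So $G$ is a sheaf, and $H^1(V,G)$ injects into $H^1(K,\Phi)$.

A continuous cocycle $c$ defines an action $w \mapsto c_\sigma\sigma(w)$ of the Galois group on the Cayley tree of $\Phi$. This action has finite orbits and preserves the orientation of the edges. It fixes the center of the finite subtree spanned by an orbit, and therefore fixes a vertex. Thus $c$ is a coboundary. It follows that $(BG)(V)=B(G(V))$. This is invariant, because $E$ is.

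If $L_pBG \simeq L_p\iota_!Y$, then the $\Fp$-homology sheaves of $BG$ agree with those of $\iota_!Y$, and so are small. But the first homology sheaf has stalks $\Fp[E(R)]$, and $E(k^s) \to E(k^s\{t\})$ is not surjective. This contradicts Lemma \ref{lem:small}.
\end{proof}

\section{Applications}\label{sec:applications}

We begin with strict invariance. Given rigidity, the first part of the proof is the usual argument for sheaves with transfers, as in \cite{AM11}.

\begin{thm}\label{thm:strict}
Let $k$ be a perfect field of exponential characteristic $e$, and let $A$ be a $1$-strictly invariant abelian sheaf. Then $A[1/e]$ is strictly invariant. Moreover, the following are equivalent: $A$ is strictly invariant; $A$ is $2$-strictly invariant; $A=A[1/e]$.
\end{thm}
\begin{proof}
The sheaf $A_\Q$ is $1$-strictly invariant, and its \'etale and Nisnevich cohomology agree. Morel's theorem \cite[Theorem 5.46]{Mor12} says that, over a perfect field, invariance of $H^0$ and $H^1$ of an abelian Nisnevich sheaf implies invariance of all $H^i$. So $A_\Q$ is strictly invariant, as observed in \cite[Proposition 9.5]{Mat25}.

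By Theorem \ref{thm:counit} applied to $K(A,1)$, the sheaf $A$ is $p$-rigid for all primes $p \neq e$. Hence $N(A[1/e])=N(A_\Q)$. The kernel and cokernel of $A[1/e] \to A_\Q$ are therefore small, and they are torsion of order prime to $e$. So they are strictly invariant, and hence so is $A[1/e]$.

It remains to show that $2$-strict invariance implies $A=A[1/e]$ when $e>1$. We claim that a $1$-strictly invariant sheaf $A'$ has no $e$-torsion. Let $a \in A'(R)$ with $ea=0$, and push the Artin--Schreier cover of $\A_R$ forward along $a \colon \Z/e \to A'$. The resulting torsor is trivial, so there is $c \in A'(\A_R)$ with $c(t+1)-c(t)=a$. Since $c$ is constant, $a=0$.

Now let $K(A,2)$ be invariant. By the claim, $e$ is injective on $A$. The fiber of $e$ on $K(A,2)$ is thus $K(A/e,1)$, and it is invariant. The claim for $A/e$ gives $A/e=0$.
\end{proof}

\begin{cor}\label{cor:nilpotence}
Let $S$ be a bounded $\Z[1/p]$-scheme and $X$ a nilpotent invariant sheaf. Then $X \to *$ has a principal tower with layers $K(A_i,n_i)$ such that all the sheaves of spectra $L_pHA_i$ are invariant. In particular, $X$ is $p$-completely \'etale $\A$-nilpotent in the sense of \cite[Definition 3.10]{Mat25}.
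\end{cor}
\begin{proof}
Let $P$ be a homotopy sheaf of $X$. Let $P=P_1 \supset P_2 \supset \cdots$ be its lower central series for the action of $G=\upi_1X$. Both $G$ and $P$ are $p$-rigid. The sheaf $P_i/P_{i+1}$ is a quotient of $(G^{\mathrm{ab}})^{\otimes(i-1)} \otimes P^{\mathrm{ab}}$, so it is small modulo $p$. In other words, $N(P_i/P_{i+1})$ is $p$-divisible.

By descending induction over central extensions, each $NP_i$ is $p$-divisible. Roots in $NP_i$ are unique, since they are unique in $NP$. Hence $A=P_i/P_{i+1}$ is $p$-rigid. The homotopy sheaves of the spectra $HA/p^r$ are then small and $p$-torsion. So these spectra are invariant, as is their limit $L_pHA$.
\end{proof}

\begin{cor}\label{cor:line}
Let $k$ be algebraically closed and $p \neq \operatorname{char}(k)$. The split monomorphism $\tau \colon L_pS^2 \to L_pL_{\et,\A}\Pp$ of \cite[Theorem 7.8]{Mat25} is an equivalence.
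\end{cor}
\begin{proof}
The localization $L=L_{\et,\A}$ preserves finite products and connected objects, cf.\ \cite[Proposition 3.6]{Mat25}. Since $\mathrm{SL}_2$ is $\A$-equivalent to $\Sigma(\Gm \wedge \Gm)$, the sheaf $H=L\,\mathrm{SL}_2$ is a connected group. The diagonal torus gives $\A$-equivalences
\[
\Pp \leftarrow \mathrm{SL}_2/\Gm \to H/\Gm.
\]
The homotopy quotient $X=H/\Gm$ is invariant, by Lemma \ref{lem:invariant}(2) applied to $H \to X \to B\Gm$. Hence $X \simeq L\Pp$. It is nilpotent, being the connected fiber of $B\Gm \to BH$.

By Theorem \ref{thm:counit}, the sheaf $X$ is $p$-equivalent to the constant sheaf on $X(k)$. Since $K(\Fp,n)$ is $p$-complete and invariant, we get $H^*(X(k);\Fp) \cong H^*_{\et}(\Pp,\Fp)$. So the stalks of $X$ have the $\Fp$-homology of $S^2$. The map $\tau$ is injective on the homology of every stalk, hence bijective by counting dimensions. Thus $\tau$ is a $p$-equivalence between $p$-complete sheaves.
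\end{proof}

\end{document}
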